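\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PHI}{\boldsymbol{\Phi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{r_{k\text{-NAE}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1}}}

\title{A Short Proof of the $k$-NAESAT Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Shortly before a random constraint satisfaction problem becomes unsatisfiable, its solutions are predicted to \emph{condense} into a few large clusters, and the standard second moment method fails. Coja-Oghlan and Panagiotou (STOC 2012) overcame this obstacle for random $k$-NAESAT. They showed that the threshold is $2^{k-1}\ln2-(\frac{\ln2}2+\frac14)$ up to an error of $2^{-(1-o_k(1))k}$. We give a short, elementary proof of their theorem, with error $k^72^{1-k}$. Each solution receives a weight that is built up one clause at a time, and the second moment reduces to two estimates for a single random clause. No analysis of degree sequences, clusters or rigid variables is needed. The argument also locates the threshold for random hypergraph $2$-coloring to the same accuracy.
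\end{abstract}

\section{Introduction}

Statistical mechanics makes precise predictions about the densities at which random constraint satisfaction problems cease to have solutions. It also explains why counting solutions does not confirm them: near the threshold, most solutions belong to a handful of clusters and are therefore strongly correlated~\cite{pnas}. Coja-Oghlan and Panagiotou~\cite{CP} crossed this \emph{condensation} barrier in random $k$-NAESAT by means of a long and delicate second moment argument. In this paper we show that a different choice of random variable makes most of that work unnecessary.

Let $k\ge3$, let $V$ be a set of $n$ Boolean variables, and let $m=\lceil rn\rceil$ for a fixed $r>0$. The random formula $\PHI=\PHI_1\wedge\cdots\wedge\PHI_m$ has $k$ literals per clause, and its $km$ literals are drawn independently and uniformly from the $2n$ possible ones. An assignment is a \emph{solution} if in no clause all $k$ literals take the same value. We write $\cS(\PHI)$ for the set of solutions, and ``w.h.p.'' for ``with probability tending to one as $n\to\infty$''.

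By a theorem of Friedgut~\cite{Friedgut}, there is a sequence $\rk=\rk(n)$ such that for every fixed $\varepsilon>0$, w.h.p.\ solutions exist at densities below $\rk-\varepsilon$ and w.h.p.\ none exist at densities above $\rk+\varepsilon$. This result, which defines the threshold, is the only non-elementary fact that we use to prove the following.

\begin{theorem}\label{Thm_main}
Let $\varepsilon_k=k^72^{1-k}$. There is $k_0$ such that for all $k\ge k_0$ and all sufficiently large $n$,
\[
\textstyle 2^{k-1}\ln2-\left(\frac{\ln2}2+\frac14\right)-\varepsilon_k\le\rk\le2^{k-1}\ln2-\left(\frac{\ln2}2+\frac14\right)+\varepsilon_k.
\]
\end{theorem}

This is the main theorem of~\cite{CP} at full strength. That theorem asks for some sequence $\varepsilon_k=2^{-(1-o_k(1))k}$, and since $\rk(n)$ is bounded for each $k$, the finitely many $k<k_0$ are covered by enlarging $\varepsilon_k$.

\section{Condensation and weighted second moments}\label{Sec_idea}

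This section explains the idea informally. The proofs do not rely on it.

\head{Counting clusters.}
A variable \emph{supports} a clause if its literal there disagrees with all the other literals. A variable that supports no clause is \emph{free}. Free variables are rare and hardly interact, so a solution whose set of free variables is $F$ should lie in a cluster of about $2^{|F|}$ solutions. The weight $2^{-|F|}$ thus gives all clusters roughly the same mass. Indeed, its first moment yields the upper bound in Theorem~\ref{Thm_main}.

For the lower bound there is an obstacle, identified in~\cite{CP}. Favoring solutions with few free variables also favors formulas with atypical degrees, and this inflates the second moment by an exponential factor. The remedy in~\cite{CP} is to fix the degree sequence. One then has to solve an occupancy problem with capacities, bound cluster sizes by proving that almost all variables are rigid, and analyze two coupled occupancy problems in terms of a five-dimensional overlap.

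\head{Weighting one clause at a time.}
Instead, we imitate $2^{-|F|}$ by a martingale. Reveal the clauses in order, and let $z$ be the expected number of future clauses that a variable will support. A variable that is still free stays free with probability about $e^{-z}$. Its expected contribution to the product $2^{-|F|}$ is therefore $b(z)=1-e^{-z}/2$. When it first supports a clause, this contribution jumps to $1$. So we reward that clause with the factor $1/b(z)$.

These rewards must be compensated, and we are free to choose how. We spread the compensation thinly over the sign patterns of the clause, in such a way that reward and compensation have the same Fourier coefficients up to degree three. As a result, the expected weight does not depend on which variables occur in the clauses, and the degree problem disappears. Moreover, the clause weights of two assignments at distance about $n/2$ are almost uncorrelated, \emph{whatever their sets of free variables are}. All other distances are handled by one explicit potential function.

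The argument uses the random signs so little that it has the following by-product.

\begin{corollary}\label{Cor_col}
For $k\ge k_0$, the threshold density for $2$-colorability of random $k$-uniform hypergraphs also lies within $\varepsilon_k$ of $2^{k-1}\ln2-(\frac{\ln2}2+\frac14)$.
\end{corollary}

\section{Related work}

\noindent\textbf{\emph{Thresholds.}}
Achlioptas and Moore~\cite{AM} applied the second moment method to $|\cS(\PHI)|$ and obtained $\rk\ge2^{k-1}\ln2-\frac{1+\ln2}2-o_k(1)$. Coja-Oghlan and Zdeborov\'a~\cite{CZ} reached the condensation density $2^{k-1}\ln2-\ln2+o_k(1)$. The value in Theorem~\ref{Thm_main} was predicted in~\cite{DRZ} and established in~\cite{CP}, which is the only earlier proof that we know. Exact thresholds have since been found by much longer arguments for random regular NAESAT with large $k$~\cite{DSSreg}, and for random $k$-SAT, first for large $k$~\cite{DSS} and recently for all $k\ge3$~\cite{AV}.

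Zakharov~\cite{Zakharov} proved that the thresholds for $k$-NAESAT and hypergraph $2$-coloring converge as $n\to\infty$, and that the latter is at most the former. The upper bound in Corollary~\ref{Cor_col} rests on this comparison. The matching lower bound is mentioned there as expected, and it appears to be new.

\head{Techniques.}
From~\cite{CP} we take the notions of supporting and free variables, the insight that free variables govern cluster sizes, and the diagnosis of the degree problem. The weight $2^{-|F|}$ halves the typical number of free variables and thus corresponds to the choice $\beta=1/2$ made there. Our upper bound is a version of the count of locally maximal solutions from~\cite{DB,KKKS}. Achlioptas and Moore~\cite{AM} already remarked that this method yields the term $\frac14$.

Weighting clauses to remove correlations is an idea of Achlioptas and Peres~\cite{AP}, which Wei and Ermon~\cite{WE} developed in Fourier terms. Wang, Yin, Yu and Zhang~\cite{WYYZ} use $k$-SAT clause weights whose first three non-constant Fourier levels vanish. In these works the weight of a clause is a fixed function of its literal values. Here it also depends on the earlier clauses, in the manner of a Doob transform. It is this combination that takes the method past condensation.

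\section{Free variables and the first moment}\label{Sec_first}

\emph{From now on $k\ge k_0$ for a large constant $k_0$, and $n$ is large in terms of $k$. The symbol $O_k(\cdot)$ hides an absolute constant, and $o_k(1)$ tends to zero as $k\to\infty$. The symbols $O,\Omega,o$ refer to $n\to\infty$, with constants that depend on $k$ only. We put}
\[
\textstyle p=2^{1-k},\qquad r_\pm=2^{k-1}\ln2-\left(\frac{\ln2}2+\frac14\right)\pm\frac12k^7p,\qquad
\displaystyle\gamma=\frac{kp}{(1-2p)n},\qquad\lambda=\gamma m.
\]

For $r=r_\pm$ we have
\begin{equation}\label{eqlambda}
rp=\ln2+O_k(p),\qquad\lambda=k\ln2+O_k(kp),\qquad e^{-\lambda}=p/2+O_k(kp^2),
\end{equation}
and the expansion $\ln(1-p)=-p-p^2/2+O_k(p^3)$ gives
\begin{equation}\label{eqEZ}
2^n(1-p)^m=\exp\left[n\left(p/4\mp k^7p^2/2+O_k(p^2)\right)\right].
\end{equation}

We represent truth values by $\pm1$. Let $x_{tj}$ be the variable of the $j$th literal of $\PHI_t$, and let $s_t(\sigma)\in\{\pm1\}^k$ list the values of the literals of $\PHI_t$ under $\sigma\in\{\pm1\}^V$. For $s\in\{\pm1\}^k$ and $j\in[k]$ define
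\[
\nu(s)=\one\{s\text{ is not constant}\},\qquad\chi_j(s)=\one\{s_i=-s_j\text{ for all }i\ne j\}.
\]
Then $\sum_j\chi_j\le\nu$, and for uniform $s$ we have $\E[\nu]=1-p$ and $\E[\chi_j]=p$. We say that $x$ \emph{supports} $\PHI_t$ under $\sigma$ if $x=x_{tj}$ and $\chi_j(s_t(\sigma))=1$ for some $j$. Let $F_t(\sigma)$ be the set of variables that support none of $\PHI_1,\ldots,\PHI_t$.

\begin{proposition}\label{Prop_upper}
If $r=r_+$, then $\cS(\PHI)=\emptyset$ w.h.p.
\end{proposition}

\begin{proof}
Let $X=\sum_{\sigma\in\cS(\PHI)}2^{-|F_m(\sigma)|}$, and let $L$ be the set of variables that are repeated within some clause. Since $\E|L|\le k^2m/n$, we have $|L|\le\sqrt n$ w.h.p.

Suppose that $\cS(\PHI)\neq\emptyset$, and map each $\omega\in\{\pm1\}^V$ to a solution $\sigma$ nearest to it in Hamming distance. Flipping one variable of $F_m(\sigma)\setminus L$ turns $\sigma$ into another solution, so $\omega$ agrees with $\sigma$ on this set. Thus $\sigma$ has at most $2^{n-|F_m(\sigma)|+|L|}$ preimages. Summing over $\sigma$ gives $X\ge2^{-|L|}$. By Markov's inequality it now suffices to show that $\E[X]\le\exp(-\Omega(n))$.

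Given $\sigma\in\cS(\PHI)$, the clauses are independent. Each has at most one supporting variable, and this is any given $x$ with probability $kp/((1-p)n)\le\gamma$. If the number of clauses were Poisson with mean $m$, the variables would therefore be free independently, each with probability at least $e^{-\lambda}$. The mean of $2^{-|F|}$ would then be at most $(1-e^{-\lambda}/2)^n$. Such a Poisson variable equals $m$ with probability $\Omega(n^{-1/2})$. Hence, by (\ref{eqlambda}) and (\ref{eqEZ}),
\[
\E[X]\le O(\sqrt n)\,2^n(1-p)^m(1-e^{-\lambda}/2)^n\le O(\sqrt n)\exp\left[n\left(-k^7p^2/2+O_k(kp^2)\right)\right].\qedhere
\]
\end{proof}

\section{The second moment}\label{Sec_second}

\noindent\textbf{\emph{The weights.}}
From here on $r=r_-$. We first construct the compensation announced in Section~\ref{Sec_idea}. For $I\subset[k]$ and $f:\{\pm1\}^k\to\mathbb R$, write $s_I=\prod_{i\in I}s_i$ and $\hat f(I)=\E[f(s)s_I]$, with $s$ uniform.

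\begin{lemma}\label{Lem_P}
For each $j\in[k]$ there is an even function $P_j:\{\pm1\}^k\to[-k^2p,k^2p]$ such that $g_j=\nu\cdot(\chi_j-P_j)$ satisfies $\hat g_j(I)=0$ whenever $|I|\le3$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ consist of the $d\le k^2/2$ subsets of $[k]$ of size $0$ or $2$. Set
\[
c=\frac p{1-dp}\sum_{I\in\mathcal I}\hat\chi_j(I),\qquad P_j(s)=\sum_{I\in\mathcal I}(\hat\chi_j(I)+c)s_I.
\]
As $|\hat\chi_j(I)|\le p$, we have $|c|\le p$ and $|P_j|\le k^2p$. The choice of $c$ ensures that $pP_j(1,\ldots,1)=c$. Since $\nu$ removes just the two constant vectors, for $I\in\mathcal I$ we get $\E[\nu P_js_I]=\hat P_j(I)-c=\hat\chi_j(I)$. Because $\nu\chi_j=\chi_j$, this means that $\hat g_j(I)=0$. The coefficients of odd degree vanish because $g_j$ is even.
\end{proof}

For $z\ge0$ let $b(z)=1-e^{-z}/2$ and $a(z)=1/b(z)-1$. Then
\begin{equation}\label{eqab}
0<a(z)\le e^{-z},\qquad(\ln b)'=a.
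\end{equation}
With $z_t=\gamma(m-t)$, define
\begin{align*}
h_t(\sigma)&=1+a(z_t)\sum_{j=1}^k\one\{x_{tj}\in F_{t-1}(\sigma)\}\cdot(\chi_j-P_j)(s_t(\sigma)),\\
w(\sigma)&=\prod_{t=1}^m\frac{\nu(s_t(\sigma))\,h_t(\sigma)}{1-p},\qquad\qquad Y=\sum_{\sigma\in\{\pm1\}^V}w(\sigma).
\end{align*}
Since $h_t\ge1-k^3p>0$, we have $w\ge0$, and $Y>0$ if and only if $\PHI$ has a solution. Also $w(-\sigma)=w(\sigma)$, because $\nu,\chi_j,P_j$ are even.

\head{Pairs of assignments.}
For two assignments $\sigma,\tau$ let
\[
D=\{x\in V:\sigma(x)\ne\tau(x)\},\qquad\alpha=|D|/n,\qquad\theta=1-2\alpha.
\]
When $t$ is fixed we abbreviate $x_j=x_{tj}$, $s=s_t(\sigma)$ and $s'=s_t(\tau)$. Apart from the independence of the clauses, we use only the following evident property of $\PHI$.

\begin{fact}\label{Fact_clause}
The $k$ triples $(x_j,s_j,s_j')$ are independent. Each of $x_j$, $s_j$, $s_j'$ by itself is uniformly distributed, and $s_j\ne s_j'$ if and only if $x_j\in D$.
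\end{fact}

It follows that $\E[s_js_j']=\theta$ and $\pr[x_j\in D\mid s_j]=\alpha$. Hence, as in~\cite{AM},
\begin{equation}\label{eqq}
q:=\E[\nu(s)\nu(s')]=1-p-pG(\alpha),\qquad\text{where }G(\alpha)=1-\alpha^k-(1-\alpha)^k\in[0,1].
\end{equation}

\begin{lemma}\label{Lem_mean}
For every $\sigma$ we have $\E[w(\sigma)]=1$.
\end{lemma}

\begin{proof}
We have $\nu(s)h_t(\sigma)=\nu(s)+a(z_t)\sum_j\one\{x_j\in F_{t-1}(\sigma)\}g_j(s)$. Given the $j$th triple, $g_j(s)$ has mean $\hat g_j(\emptyset)+\hat g_j(\{j\})s_j=0$. Thus each factor of $w(\sigma)$ has mean one given the earlier clauses.
\end{proof}

The second moment rests on two estimates, proved in Appendices~\ref{Apx_central} and~\ref{Apx_any}. The first covers pairs at distance about $n/2$.

\begin{proposition}\label{Prop_central}
If $|\theta|\le1/k$, then $\E[w(\sigma)w(\tau)]\le\exp(\theta^2n/8)$.
\end{proposition}

The second shows that the weights cost a factor of about $e^{pn/8}$, but that for nearby pairs they save a factor of about $4$ for each variable in $D$.

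\begin{proposition}\label{Prop_any}
Let $\kappa(\alpha)=\min\{1,\frac14+k^2\alpha+3k^6p\}$. Uniformly for all $\sigma,\tau$,
\[
\E[w(\sigma)w(\tau)]\le O(1)\cdot\frac{q^m}{(1-p)^{2m}}\cdot\kappa(\alpha)^{\alpha n}\exp\left[n\left(p/8+O_k(k^6p^2)\right)\right].
\]
\end{proposition}

Finally, let $H(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$. In Appendix~\ref{Apx_calc} we check the following.

\begin{lemma}\label{Lem_calc}
For $0\le\alpha\le\frac12-\frac1{2k}$ we have
$\varphi(\alpha):=H(\alpha)+\alpha\ln\kappa(\alpha)-rpG(\alpha)\le p/8+O_k(k^6p^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By Lemma~\ref{Lem_mean}, $\E[Y^2]/\E[Y]^2$ is the average of $\E[w(\sigma)w(\tau)]$ over all pairs $\sigma,\tau$. By (\ref{eqq}) we have $(q/(1-p))^m\le\exp(-rpG(\alpha)n)$. Hence, Proposition~\ref{Prop_any}, Lemma~\ref{Lem_calc} and (\ref{eqEZ}) show that the pairs with a given $\alpha\le\frac12-\frac1{2k}$ contribute at most
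\begin{equation}\label{eqouter}
O(1)\cdot\frac{\exp\left[n\left(\varphi(\alpha)+p/8+O_k(k^6p^2)\right)\right]}{2^n(1-p)^m}
\le O(1)\cdot\exp\left[n\left(-k^7p^2/2+O_k(k^6p^2)\right)\right]=e^{-\Omega(n)}.
\end{equation}
Here we used that these pairs make up a fraction of at most $2^{-n}e^{nH(\alpha)}$ of all pairs. As $w(-\tau)=w(\tau)$, the same bound holds for $\alpha\ge\frac12+\frac1{2k}$.

The remaining pairs have $|\theta|\le1/k$. Let $\theta$ now belong to a uniformly random pair, and let $\zeta$ be an independent standard normal variable. By Proposition~\ref{Prop_central}, these pairs contribute at most
\begin{equation}\label{eqinner}
\E\big[e^{\theta^2n/8}\big]=\E\big[e^{\zeta\theta\sqrt n/2}\big]=\E\big[\cosh\big(\zeta/(2\sqrt n)\big)^n\big]\le\E\big[e^{\zeta^2/8}\big]<2.
\end{equation}
By Cauchy--Schwarz, $\pr[Y>0]\ge\E[Y]^2/\E[Y^2]\ge\frac12-o(1)$. So at density $r_-$ solutions exist with probability bounded away from zero, and Friedgut's theorem gives $\liminf_n\rk(n)\ge r_-$. Proposition~\ref{Prop_upper} gives $\limsup_n\rk(n)\le r_+$. Since $\varepsilon_k=k^7p$, the theorem follows.
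\end{proof}

\appendix
\bigskip\noindent{\Large\bf Appendix}

\section{Proof of Proposition~\ref{Prop_central}}\label{Apx_central}

Condition on $\PHI_1,\ldots,\PHI_{t-1}$. Put $g_0=\nu$ and $\xi_0=\xi_0'=1$, and for $j\in[k]$ let
\[
\xi_j=a(z_t)\one\{x_j\in F_{t-1}(\sigma)\},\qquad\xi_j'=a(z_t)\one\{x_j\in F_{t-1}(\tau)\}.
\]
Then
\begin{equation}\label{eqexpand}
\nu(s)h_t(\sigma)\cdot\nu(s')h_t(\tau)=\sum_{i,j=0}^k\xi_i\xi_j'\,g_i(s)g_j(s').
\end{equation}
Because $k|\theta|\le1$, we have $\sum_{l\ge2}\binom kl|\theta|^l\le k^2\theta^2$. By (\ref{eqq}), the term $i=j=0$ has mean
\[
q=(1-p)^2+p^2\sum_{l\ge2\text{ even}}\binom kl\theta^l\le(1-p)^2+k^2p^2\theta^2.
\]

For any other term choose a two-element set $J\subset[k]$ containing $\{i,j\}\setminus\{0\}$, and condition on the triples in the positions $J$. This fixes $\xi_i\xi_j'\in[0,1]$. It also turns $g_i(s)$ and $g_j(s')$ into functions $f$ and $f'$ of the other $k-2$ coordinates of $s$ and $s'$, respectively. For $I\subset[k]\setminus J$ their Fourier coefficients are
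\[
\hat f(I)=\sum_{K\subset J}\hat g_i(I\cup K)s_K,\qquad\hat f'(I)=\sum_{K\subset J}\hat g_j(I\cup K)s_K'.
\]
As one of $i,j$ is non-zero, Lemma~\ref{Lem_P} gives $\hat f(I)\hat f'(I)=0$ for $|I|\le1$. Moreover, $\E|1-g_0|=p$ and $\E|g_l|\le p+k^2p$ for $l\in[k]$. So all non-constant coefficients of $g_0,\ldots,g_k$ are at most $2k^2p$ in absolute value, and $|\hat f(I)|,|\hat f'(I)|\le8k^2p$ for $I\neq\emptyset$. By Fact~\ref{Fact_clause},
\[
|\E[ff']|=\Big|\sum_{I\subset[k]\setminus J}\hat f(I)\hat f'(I)\theta^{|I|}\Big|\le64k^6p^2\theta^2.
\]

Thus (\ref{eqexpand}) has mean at most $(1-p)^2(1+O_k(k^8p^2)\theta^2)$, whatever the earlier clauses are. All factors of $w$ are non-negative, so we may apply this bound for $t=m,\ldots,1$ in turn. As $m\le n/p$, we obtain
\[
\E[w(\sigma)w(\tau)]\le\exp\left(O_k(k^8p)\theta^2n\right)\le\exp(\theta^2n/8).\tag*{\qedsymbol}
\]

\section{Proof of Proposition~\ref{Prop_any}}\label{Apx_any}

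Let $\pr^*$ and $\E^*$ refer to conditioning on $\sigma,\tau\in\cS(\PHI)$. Under $\pr^*$ the clauses are still independent, and each has density $\nu(s)\nu(s')/q$ with respect to its original law. With $W(\sigma)=\prod_th_t(\sigma)$ we have
\begin{equation}\label{eqAMGM}
\E[w(\sigma)w(\tau)]=\frac{q^m}{(1-p)^{2m}}\,\E^*[W(\sigma)W(\tau)]\le\frac{q^m}{(1-p)^{2m}}\cdot\frac{\E^*[W(\sigma)^2]+\E^*[W(\tau)^2]}2.
\end{equation}
Since $\sigma$ and $\tau$ can be interchanged, it suffices to bound $\E^*[W(\sigma)^2]$ in terms of $\alpha$. From now on ``supports'', $F_t$ and $h_t$ refer to $\sigma$. Put $\rho_x=\min\{1,k\alpha\}$ for $x\in D$, and $\rho_x=1$ otherwise.

\begin{lemma}\label{Lem_clause}
Fix $t$ and a set $F\subset V$, and let $R=\sum_j\one\{x_j\in F\}P_j(s)$.
\begin{enumerate}
\item For every $x\in V$ we have $\pr^*[x\text{ supports }\PHI_t]\le\gamma\rho_x$.
\item We have $|R|\le k^3p$, \ $\E^*[R^2]\le k^5p\,\gamma|F|$ \ and \ $\E^*[R]\ge(1-2k^2p)\gamma|F|$.
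\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $1-2p\le q\le1$. For each $j$, the event $\{x_j=x,\,\chi_j(s)=1\}$ has unconditional probability $p/n$. If it occurs and $x\in D$, then $\nu(s')=1$ requires $x_i\in D$ for some $i\ne j$. Given the event, this has probability at most $k\alpha$. Summing over $j$ and dividing by $q$ proves the first claim.

Let $N=\sum_j\one\{x_j\in F\}\le k$. Then $|R|\le k^2pN$ and $p\E[N]=(1-2p)\gamma|F|$. This gives $|R|\le k^3p$ and $\E^*[R^2]\le k^5p^2\E[N]/q\le k^5p\,\gamma|F|$. Given the $j$th triple, both $\nu(s)P_j(s)=\chi_j(s)-g_j(s)$ and $1-\nu(s')$ have mean $p$ under the original law. Therefore
\[
q\,\E^*[R]\ge\E[\nu(s)R]-\E[(1-\nu(s'))|R|]\ge(1-k^2p)\,p\E[N]\ge(1-2k^2p)\gamma|F|.\qedhere
\]
\end{proof}

\noindent\textbf{\emph{The potential.}}
We now define a function $u_x(z)$ that bounds the future contribution of a currently free variable $x$ to $W(\sigma)^2$. Let $\delta=2k^5p$, and for $0\le z\le\lambda$ set
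\[
v_x(z)=1-\left(\tfrac34-\delta z\right)e^{-\rho_xz},\qquad u_x(z)=\frac{v_x(z)}{b(z)^2}.
\]
Then $u_x(0)=1$, and $\frac14\le v_x\le1$ because $\delta\lambda\le\frac34$. Further, $v_x'=\rho_x(1-v_x)+\delta e^{-\rho_xz}$. Since $\rho_x\le1$, (\ref{eqab}) yields
\begin{equation}\label{eqODE}
(\ln u_x)'\ge\rho_x(1/v_x-1)-2a+\delta a.
\end{equation}
Define
\[
M_t=\prod_{i=1}^th_i^2\cdot\prod_{x\in F_t}u_x(z_t),\qquad\text{so that}\qquad M_0=\prod_{x\in V}u_x(\lambda),\quad M_m=W(\sigma)^2.
\]

\begin{lemma}\label{Lem_step}
Uniformly for $1\le t\le m$ we have $\E^*[M_t\mid\PHI_1,\ldots,\PHI_{t-1}]\le e^{O(1/n)}M_{t-1}$.
\end{lemma}

\begin{proof}
Condition on the first $t-1$ clauses and use Lemma~\ref{Lem_clause} with $F=F_{t-1}$. Write $a,b,v_x$ for the values at $z_t$. Let $Q=h_t^2/\prod_{x\in F\setminus F_t}u_x(z_t)$, so that
\begin{equation}\label{eqQ}
M_t=M_{t-1}\cdot Q\cdot\prod_{x\in F}\frac{u_x(z_t)}{u_x(z_{t-1})}.
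\end{equation}
If no variable of $F$ supports $\PHI_t$, then $F_t=F$ and $Q=(1-aR)^2$. If $x\in F$ supports $\PHI_t$, then $F_t=F\setminus\{x\}$ and $h_t=1/b-aR$. In this case $|R|\le k^3p$ and $v_x\ge\frac14$ give
\[
Q=\frac{(1-abR)^2}{v_x}\le\frac1{v_x}+12ak^3p\le(1-aR)^2+\left(\frac1{v_x}-1+14ak^3p\right).
\]
The last bracket is non-negative. Hence, Lemma~\ref{Lem_clause} and (\ref{eqODE}) yield
\begin{align*}
\E^*[Q]&\le1-2a\E^*[R]+a^2\E^*[R^2]+\gamma\sum_{x\in F}\rho_x\left(1/v_x-1+14ak^3p\right)\\
&\le1+\gamma\sum_{x\in F}\left[\rho_x(1/v_x-1)-2a+(4k^2+k^5+14k^3)pa\right]
\le\exp\Big[\gamma\sum_{x\in F}(\ln u_x)'(z_t)\Big].
\end{align*}
Finally, $z_{t-1}=z_t+\gamma$, and $(\ln u_x)''$ is bounded on $[0,\lambda]$ uniformly in $\rho_x\in[0,1]$. By Taylor's formula, $\gamma(\ln u_x)'(z_t)=\ln(u_x(z_{t-1})/u_x(z_t))+O(n^{-2})$. The assertion follows from (\ref{eqQ}).
\end{proof}

Applying Lemma~\ref{Lem_step} $m$ times, we get $\E^*[W(\sigma)^2]\le O(1)\prod_{x\in V}u_x(\lambda)$. For $x\notin D$, (\ref{eqlambda}) shows that $u_x(\lambda)$ equals
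\[
U=\frac{1-(\frac34-\delta\lambda)e^{-\lambda}}{(1-e^{-\lambda}/2)^2}=\exp\left(p/8+O_k(k^6p^2)\right).
\]
For $x\in D$ we have $u_x(\lambda)\le U$ because $\rho_x\le1$. In addition, the numerator of $U$ is at least $1-p$, and $\lambda\le k$. Thus
\[
\frac{u_x(\lambda)}U\le v_x(\lambda)+2p\le\frac14+\rho_x\lambda+\delta\lambda+2p\le\frac14+k^2\alpha+3k^6p.
\]
Hence $\E^*[W(\sigma)^2]\le O(1)\,U^n\kappa(\alpha)^{\alpha n}$, and (\ref{eqAMGM}) completes the proof.\qed

\section{Proof of Lemma~\ref{Lem_calc}}\label{Apx_calc}

As $\varphi(0)=0$, let $\alpha>0$. We have $H(\alpha)\le\alpha\ln(e/\alpha)$ and $G(\alpha)\ge k\alpha(1-\alpha)^{k-1}\ge k\alpha(1-k\alpha)$. Together with (\ref{eqlambda}), these bounds give
\[
\varphi(\alpha)\le\alpha\ln(ey/\alpha)\le y,\qquad\text{where }y=\kappa(\alpha)e^{k^2\alpha-krp}=\kappa(\alpha)e^{k^2\alpha}\left(p/2+O_k(kp^2)\right).
\]
If $\alpha\le6p$, then $y=p/8+O_k(k^6p^2)$, as required. For larger $\alpha$ we show that $\varphi(\alpha)<0$, using that $\kappa\le1$ and that $G$ increases on $[0,\frac12]$.
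\begin{itemize}
\item If $6p<\alpha\le k^{-2}$, then $y\le2p$ and thus $ey/\alpha<1$.
\item If $k^{-2}<\alpha\le\frac1{2k}$, then $G(\alpha)\ge k\alpha/2$ and thus $\varphi(\alpha)\le\alpha(1+2\ln k-krp/2)<0$.
\item If $\frac1{2k}<\alpha\le k^{-1/2}$, then $G(\alpha)\ge G(\frac1{2k})\ge\frac14$, while $H(\alpha)=o_k(1)$.
\item If $k^{-1/2}<\alpha\le\frac12-\frac1{2k}$, then $rpG(\alpha)\ge\ln2-O_k(e^{-\sqrt k})$, while $H(\alpha)\le\ln2-2(\frac12-\alpha)^2\le\ln2-\frac1{2k^2}$.\qed
\end{itemize}

\section{Proof of Corollary~\ref{Cor_col}}

This appendix is not needed for Theorem~\ref{Thm_main}. Consider hypergraphs with $\lfloor rn\rfloor$ independent uniform $k$-sets as edges, and formulas obtained by giving these edges random signs. Zakharov~\cite{Zakharov} proved that $2$-colorability and NAE-satisfiability have sharp thresholds $r_{\rm col}$ and $r_{\rm nae}$ in these models that do not depend on $n$, and that $r_{\rm col}\le r_{\rm nae}$. The proof of Proposition~\ref{Prop_upper} applies to such formulas, with $L=\emptyset$. Hence $r_{\rm col}\le r_+$.

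For the lower bound let $n$ be even, let $r=r_-$, and make all literals of $\PHI$ positive. Restrict the sum defining $Y$ to \emph{balanced} assignments, i.e., those with $\sum_x\sigma(x)=0$. Fact~\ref{Fact_clause} holds for balanced $\sigma,\tau$. Therefore, so do Lemma~\ref{Lem_mean} and Propositions~\ref{Prop_central} and~\ref{Prop_any}. It remains to average over balanced pairs.

At least $2^n/(n+1)$ assignments are balanced, so (\ref{eqouter}) changes only by a polynomial factor. To replace (\ref{eqinner}), fix $\sigma$ and note that $\theta n=2\sum_{x:\sigma(x)=1}\tau(x)$. For a random balanced $\tau$, this sum consists of $n/2$ samples drawn without replacement from equally many $+1$'s and $-1$'s. Sampling with replacement instead can only increase the mean of a convex function of the sum~\cite[Theorem~4]{Hoeffding}. Hence
\[
\E\big[e^{\theta^2n/8}\big]=\E\big[e^{\zeta\theta\sqrt n/2}\big]\le\E\big[\cosh(\zeta/\sqrt n)^{n/2}\big]\le\E\big[e^{\zeta^2/4}\big]<2.
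\]
So the positive formula has a solution with probability at least $\frac12-o(1)$. Delete the clauses with a repeated variable, of which there are $o(n)$ w.h.p. The others are independent uniform $k$-sets, and any solution $2$-colors them. Thus $r_{\rm col}\ge r_-$.\qed

\end{document}
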